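\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\dir}{\mathbf{dir}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\inter}{int}

\title{Planar decomposition, enumeration and border orders\\ of higher dimensional floorplans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
A $d$-floorplan is a generic partition of a $d$-dimensional box into boxes in which no two borders cross. Bonichon, Muller and Tanasa encoded these partitions by pattern-avoiding multidimensional permutations. They left two problems open: to find the generating function, and to extend the bijection from blocks to borders.

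We solve both problems in every dimension. We show that $d$-floorplans are the iterated substitutions of planar floorplans, which refines their bijection and expresses the generating function through the Baxter series. This function is not D-finite for any $d\ge3$. The asymptotics change between dimensions $3$ and $4$: the subexponential factor is $n^{-4}$ for $d=3$, with an explicit transcendental growth constant, and $n^{-3/2}$ for all $d\ge4$. Finally, we characterise the orders on borders by forbidden patterns and count them.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{mosaic floorplan} is a tiling of a rectangle by rectangles whose segments do not cross. Its rectangles carry two partial orders, left--right and below--above. Ackerman, Barequet and Pinter~\cite{ABP} showed that these pairs of orders correspond to Baxter permutations. Asinowski, Barequet, Bousquet-M\'elou, Mansour and Pinter~\cite{ABBMP} proved that the analogous orders on segments correspond to \emph{anti-Baxter} permutations, and enumerated them.

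In higher dimensions, guillotine partitions were counted in~\cite{ABPR} and related to separable multidimensional permutations in~\cite{AM}. General $d$-floorplans were studied by Bonichon, Muller and Tanasa~\cite{BMT}. Their main theorem is a bijection between $2^{D-1}$-floorplans and a subclass of the Baxter $D$-permutations of~\cite{BM}. They also compute the first terms of the counting sequences with a generating tree. They conclude by asking for an equation for the generating function, even when $d=3$, and for a $d$-dimensional version of~\cite{ABBMP}.

This paper has three main results.

First, every $d$-floorplan is obtained by repeatedly substituting extruded planar floorplans into blocks (Theorem~\ref{thm:structure}). This gives a short new proof of the bijection of~\cite{BMT}, and refines it to a bijection with trees decorated by ordinary simple Baxter permutations.

Second, we count $d$-floorplans. If $F_d$ is their generating function and $B=F_2$ is the Baxter series, then
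\[
F_d\left(\binom d2t+\binom{d-1}2B(t)-d(d-2)\frac{B(t)}{1+B(t)}\right)=B(t).
\]
We deduce the asymptotics for every $d\ge3$ (Theorem~\ref{thm:asym}). They reflect a change of shape (Theorem~\ref{thm:core}). In a large random $3$-floorplan, about $26\%$ of the borders belong to a single planar piece, whereas for $d\ge4$ all planar pieces have logarithmic size.

Third, we extend the bijection to borders (Theorem~\ref{thm:border}). We describe when two floorplans have the same border orders, and we count the classes. Table~\ref{tab} places these results next to the known ones.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Objects & Forbidden patterns & Generating function\\
\hline\hline
$d=2$, blocks & $\Sym(2413|_{2,2})$ \cite{ABP} & $B(t)$ \cite{CGHK}\\
\hline
$d=2$, borders & $\Sym(2143|_{2,2})$ \cite{ABBMP} & $B(t-t^2)$ \cite{ABBMP}\\
\hline
$d=2^{D-1}$, blocks & $\Sym(2413|_{2,2})$, $\Sym((312,213))$ \cite{BMT} & Theorem~\ref{thm:gf}\\
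\hline
$d=2^{D-1}$, borders & $\Sym(2143|_{2,2})$, $\Sym((312,213))$ & Theorem~\ref{thm:border}\\
\hline
\end{tabular}
\caption{Floorplans, permutations and generating functions.}\label{tab}
\end{table}

The closest precedent for the decomposition is due to Felsner, Knauer and Ueckerdt~\cite{FKU}, who construct all $3$-floorplans (their generic boxed Plattenbauten) iteratively from trivial parts. We therefore claim no novelty for the three-dimensional decomposition itself. Substitution of planar floorplans appears in~\cite{BK}. We use Gallai's theorem on edge colourings~\cite{Gallai}, the method of simple permutations~\cite{AA}, and the approach to cores through composition schemes of~\cite{BFSS}.

\section{Preliminaries and definitions}

Throughout, $d\ge2$.

\subsection{Floorplans and walls}

Consider a partition $\cP$ of a $d$-dimensional box $Q$ into finitely many boxes, called \emph{blocks}. Take a hyperplane $x_i=c$ that meets the interior of $Q$. The union $b$ of the facets of blocks lying in it, when non-empty, is a \emph{border} of \emph{axis} $i$ and \emph{position} $p(b)=c$. The partition is \emph{generic} if each border is a $(d-1)$-dimensional box. It is a \emph{$d$-floorplan} if, in addition, the relative interiors of distinct borders are disjoint (the \emph{tatami condition}).

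Assume that $\cP$ is generic. Write each block or border $a$, and also $Q$, as $I_1(a)\times\dots\times I_d(a)$. Suppose that $I_j(a)$ is not a point and that $\max I_j(a)<\max I_j(Q)$. The border of axis $j$ and position $\max I_j(a)$ is then the \emph{upper $j$-wall} of $a$. \emph{Lower walls} are defined symmetrically.

A border $b$ of axis $i$ is tiled by facets of the blocks above it, and also by facets of the blocks below it. The blocks along a side of $b$ have facets in the corresponding wall. Hence a $j$-wall $w$ of $b$ exists whenever the definition calls for it, and
\begin{equation}\label{eq:wall}
p(b)\in\inter I_i(w),\qquad I_l(b)\subseteq I_l(w)\quad\text{for all } l\ne i,j.
\end{equation}

\begin{definition}
Write $a\to_j w$ if $w$ is the upper $j$-wall of $a$, and $w\to_j a$ if $w$ is the lower $j$-wall of $a$. Let $<_j$ be the transitive closure of $\to_j$. We denote by $\widehat\cP$ the set of blocks and borders equipped with $<_1,\dots,<_d$. Its restrictions to blocks and to borders are denoted by $\Bl(\cP)$ and $\partial\cP$.
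\end{definition}

Each $<_j$ is a strict partial order, since the midpoint of $I_j$ increases along $\to_j$. In a chain of $\to_j$, a border of axis other than $j$ can be replaced by a chain of blocks running along it. So $\Bl(\cP)$ consists of the direction relations of~\cite{BMT}. As there, two floorplans are \emph{equivalent} if their structures $\Bl$ are isomorphic, and floorplans are counted up to equivalence.

For $d=2$, the structure $\partial\cP$ consists of the segment orders of~\cite{ABBMP}. That paper makes two parallel segments neighbours only if exactly one rectangle spans the gap between them. This gives the same closure: when two rectangles span the gap, so does a segment between them.

\subsection{\texorpdfstring{$d$-orders and $D$-permutations}{d-orders and D-permutations}}

\begin{definition}
A \emph{$d$-order} is a finite set with strict partial orders $<_1,\dots,<_d$ such that:
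\begin{itemize}
\item every pair of distinct elements is comparable in exactly one of them, whose index is the \emph{colour} of the pair;
\item no triple of elements carries three colours.
\end{itemize}
\end{definition}

We consider $d$-orders up to isomorphism. For $\eps\in\{+,-\}^d$, let $<^\eps$ be the union of the relations $<_j$ with $\eps_j=+$ and $>_j$ with $\eps_j=-$. It is a total order, since a cyclic triangle would have two sides of the same colour, contradicting transitivity. We write $<^+$ when all signs are $+$.

A \emph{$D$-permutation} is a finite set with $D$ total orders, called its coordinates. Comparing two points in all coordinates gives a vector in $\{+,-\}^D$. Normalised to start with $+$, this vector is the \emph{direction} of the pair. A $D$-permutation \emph{contains} a pattern if its restriction to some of the coordinates does. We write $\Sym(\pi)$ for the orbit of a pattern $\pi$ under the symmetries of the cube.

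Fix $D$ with $2^{D-1}\ge d$, and distinct directions $\dir_1,\dots,\dir_d$. For $0\le s<D$, let $<^s$ be the order $<^\eps$ in which $\eps_j$ is the entry of index $s$ of $\dir_j$.

\begin{lem}\label{lem:perm}
The orders $<^0,\dots,<^{D-1}$ identify $d$-orders with the $D$-permutations that avoid $\Sym((312,213))$ and use only the directions $\dir_1,\dots,\dir_d$.
\end{lem}
\begin{proof}
Each direction defines a strict partial order on a $D$-permutation, and colour $j$ corresponds to $\dir_j$. Consider three points $a,b,c$. The pairs $ab$ and $ac$ have the same direction exactly when $a$ is the middle point in all coordinates or in none. So three directions occur exactly when each point is the middle one in some coordinate. This is an occurrence of a pattern of $\Sym((312,213))$.
\end{proof}

For a pattern $\pi$ of size $4$, an occurrence of $\pi|_{2,2}$ is an occurrence of $\pi$ whose two middle positions are adjacent and whose two middle values are consecutive. A $d$-order is \emph{Baxter} if every pair $(<^s,<^t)$ avoids $2413|_{2,2}$ and $3142|_{2,2}$. It is \emph{anti-Baxter} if every pair avoids $2143|_{2,2}$ and $3412|_{2,2}$.

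Requiring only the adjacency of positions defines the same classes. Indeed, run through the values between the two middle values of such an occurrence: at some step we pass from one side of the adjacent positions to the other, and this gives an occurrence with both adjacencies.

A $d$-order with colours in $\{i,j\}$ is an ordinary permutation. Each pair $(<^s,<^t)$ is then monotone or a symmetric image of this permutation, and the second case occurs at least once. So for such orders the two notions above are the usual ones. We use the following planar results.

\begin{thm}[\cite{ABP,ABBMP}]\label{thm:planar}
If $\cP$ is a $2$-floorplan with $n$ blocks, then it has $n-1$ borders, and $\Bl(\cP)$ and $\partial\cP$ are $2$-orders. The $2$-orders of the form $\Bl(\cP)$ are exactly the Baxter ones. Those of the form $\partial\cP$ are exactly the anti-Baxter ones.
\end{thm}

\subsection{Modules and substitution}

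A \emph{module} of a $d$-order is a subset to whose elements each outside element is related in one and the same way. A module is an interval of every order $<^\eps$. The \emph{substitution} $\sigma[X_1,\dots,X_k]$ replaces the elements of a $d$-order $\sigma$ by modules $X_1,\dots,X_k$, and is again a $d$-order.

\begin{lem}\label{lem:gallai}
A $d$-order with at least two elements can be written $\sigma[X_1,\dots,X_k]$ with $k\ge2$, where $\sigma$ has its colours in some pair $\{i,j\}$, and each $X_r$ is connected by pairs with colours outside $\{i,j\}$.
\end{lem}
\begin{proof}
Gallai's theorem~\cite{Gallai,GS} concerns edge colourings of a complete graph with no three-coloured triangle. It gives two colours $i,j$ such that the edges of the remaining colours form a disconnected spanning graph. Let $ab$ be an edge of this graph and let $z$ lie in another component. The pairs $za$ and $zb$ have colours in $\{i,j\}$, hence the same colour. They have the same orientation by transitivity. So the components are modules.
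\end{proof}

A $d$-order is \emph{prime} if it has at least three elements and only trivial modules. It is \emph{$j$-linear} if it is a substitution into a chain of colour $j$ with at least two elements. We use the modular decomposition theorem~\cite{EHR} (see~\cite{AA} for permutations). It says that a $d$-order with at least two elements has exactly one expression of one of the following kinds: a substitution into a prime order, or a substitution of orders that are not $j$-linear into a chain of colour $j$ with at least two elements. Iterating gives the \emph{decomposition tree}. The non-empty modules are the leaf sets of the nodes, together with the unions of consecutive children of linear nodes.

\section{A decomposition tree of \texorpdfstring{$d$}{d}-floorplans}

A partition is \emph{planar}, of plane $\{i,j\}$, if it is the product of a partition of a rectangle in the coordinates $x_i,x_j$ with intervals in the other coordinates.

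Let $\cS$ be a $d$-floorplan with blocks $R_1,\dots,R_k$. The \emph{substitution} $\cS[\cP_1,\dots,\cP_k]$ is obtained by drawing a $d$-floorplan $\cP_r$ inside each $R_r$. We use increasing changes of coordinates to keep the positions of all borders distinct. The result is a $d$-floorplan.

\begin{thm}\label{thm:structure}
Every generic partition with at least two blocks, with or without crossings, refines a planar partition with at least two blocks. Every $d$-floorplan with at least two blocks is a substitution $\cS[\cP_1,\dots,\cP_k]$ with $\cS$ planar and $k\ge2$.
\end{thm}

\subsection{Finding a planar partition}

For a border $b$, let $N(b)=\{l: I_l(b)\ne I_l(Q)\}$. This set consists of the axis of $b$ and the axes of its walls. By~\eqref{eq:wall}, every wall $w$ of $b$ satisfies $N(w)\subseteq N(b)$.

\begin{lem}\label{lem:flat}
A generic partition with at least two blocks has a border $b$ with $|N(b)|\le2$.
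\end{lem}
\begin{proof}
Let $N$ be minimal for inclusion among the sets $N(b)$, and suppose that it contains three axes $x,y,z$. If $N(b)=N$, then every wall $w$ of $b$ also has $N(w)=N$. So the set $V$ of borders $b$ of axis $x$ or $y$ with $N(b)=N$ is non-empty.

Choose $b_0\in V$ with $I_z(b_0)$ as long as possible, and let $u$ be a $z$-wall of $b_0$. Since $N(u)=N$, the border $u$ has an $x$-wall and a $y$-wall. After reflections, we may assume that both are upper walls.

Let $b\in V$ satisfy $I_z(b)=I_z(b_0)$, and say that $b$ has axis $x$. Then $u$ is a wall of $b$, so $I_y(b)\subseteq I_y(u)$. Hence $b$ has an upper $y$-wall $b'$. We have $b'\in V$ and $I_z(b')\supseteq I_z(b_0)$, with equality by the choice of $b_0$. The same holds with $x$ and $y$ exchanged.

We obtain an infinite sequence $b_0,b_1,\dots$ with axes alternating between $x$ and $y$, in which $b_{m+1}$ is an upper wall of $b_m$. By~\eqref{eq:wall}, $p(b_{m+2})>p(b_m)$ for all $m$. This is impossible, as there are finitely many borders.
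\end{proof}

A set of borders is \emph{closed} if it contains all the walls of its members.

\begin{lem}\label{lem:closed}
Let $\cP$ be generic, and let $W$ be a closed set of borders with $N(b)\subseteq\{i,j\}$ for all $b\in W$. Then $W$ is the set of borders of a planar partition $\cS$ refined by $\cP$. If $\cP$ is a $d$-floorplan, then so is $\cS$, and $\cP$ is a substitution into $\cS$.
\end{lem}
\begin{proof}
Project $W$ on the plane $\{i,j\}$. By~\eqref{eq:wall}, each end of a projected segment lies on the boundary or in the interior of another segment. So no face has a reflex angle, and the faces are rectangles. This defines $\cS$, and each block of $\cP$ lies in one block of $\cS$.

Now assume the tatami condition. A point of $\inter Q$ that lies on a member of $W$ is in the relative interior of some member of $W$. So the relative interior of a border outside $W$ avoids all members of $W$. Such a border therefore lies in a single block of $\cS$, and $\cP$ restricts to a $d$-floorplan on each block of $\cS$.
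\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Lemma~\ref{lem:flat}, the closed set $\{b:N(b)\subseteq\{i,j\}\}$ is non-empty for some pair $\{i,j\}$. Apply Lemma~\ref{lem:closed}.
\end{proof}

\begin{remark}
Genericity cannot be dropped. Divide $[0,2]^3$ into the cubes $[0,1]^3$ and $[1,2]^3$ and the three rods
\[
[0,2]\times[0,1]\times[1,2],\qquad [1,2]\times[0,2]\times[0,1],\qquad [0,1]\times[1,2]\times[0,2].
\]
A non-trivial planar partition refined by this one would have a full cut $x_i=1$. Each such cut passes through a rod.
\end{remark}

\subsection{The orders of a substitution}

\begin{lem}\label{lem:subst}
If $\cP=\cS[\cP_1,\dots,\cP_k]$, then $\widehat\cP$ is obtained from $\widehat\cS$ by replacing each block $R_r$ by a module $\widehat{\cP_r}$.
\end{lem}
\begin{proof}
The borders of $\cS$ keep their walls. An element of $\widehat{\cP_r}$ keeps its walls in $\cP_r$, and where such a wall is missing it receives the corresponding wall of $R_r$, if there is one. Thus chains of $\to_j$ in $\widehat\cP$ project to chains in $\widehat\cS$. In particular, a chain that leaves $\widehat{\cP_r}$ never returns to it.

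Conversely, following $\to_j$ from any element of $\widehat{\cP_r}$ leads to the upper $j$-wall of $R_r$, if it exists. Following $\to_j$ backwards leads to the lower one. So every relation of $\widehat\cS$ lifts to all the elements concerned.
\end{proof}

\begin{lem}\label{lem:alt}
If $\cP$ is a $d$-floorplan, then $\widehat\cP$ is a $d$-order. In each order $<^\eps$, blocks and borders alternate, starting and ending with a block.
\end{lem}
\begin{proof}
Let $\cS$ be a $2$-floorplan, and cut each of its blocks in two. By Lemma~\ref{lem:subst}, the borders of the result form a copy of $\widehat\cS$. So $\widehat\cS$ is a $2$-order by Theorem~\ref{thm:planar}.

By induction using Theorem~\ref{thm:structure} and Lemma~\ref{lem:subst}, $\widehat\cP$ is a $d$-order with one more block than it has borders. Every chain between two blocks passes through a border, and this forces alternation.
\end{proof}

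\subsection{The bijection with trees}

\begin{thm}\label{thm:tree}
The map $\Bl$ is a bijection from $d$-floorplans to Baxter $d$-orders. The decomposition tree then identifies $d$-floorplans with $n$ blocks with the plane trees with $n$ leaves whose inner nodes are of two kinds:
\begin{itemize}
\item \emph{linear nodes}, which have a colour $j$ and at least two children, none of which is linear of colour $j$;
\item \emph{prime nodes}, which have two colours $i<j$, a simple Baxter permutation of some size $k\ge3$, and $k$ children.
\end{itemize}
\end{thm}
\begin{proof}
A substitution of permutations is Baxter if and only if its skeleton and all its parts are Baxter. Indeed, an occurrence of $2413$ or $3142$ lies in one part or meets each part at most once. Conversely, an occurrence in the skeleton with adjacent middle positions lifts, by taking the last and first entries of the two middle parts. Applying this to each pair $(<^s,<^t)$ gives the same statement for $d$-orders.

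By Lemma~\ref{lem:gallai}, Baxter $d$-orders are therefore generated under substitution by those with at most two colours. By Theorems~\ref{thm:planar} and~\ref{thm:structure} and Lemma~\ref{lem:subst}, the same is true of the orders $\Bl(\cP)$. The map $\Bl$ is injective by the definition of equivalence.

Finally, Lemma~\ref{lem:gallai} shows that a prime $d$-order has only two colours. It is thus a simple permutation.
\end{proof}

For $d=2^{D-1}$, the first assertion together with Lemma~\ref{lem:perm} is the main theorem of~\cite{BMT}, where the orders $<^s$ appear as peeling orders.

\section{Enumeration of \texorpdfstring{$d$}{d}-floorplans}

\subsection{The generating function}

Let $f_{d,n}$ be the number of $d$-floorplans with $n$ blocks, and let $F_d(x)=\sum_{n\ge1}f_{d,n}x^n$. The series $B(t)=F_2(t)=\sum_{n\ge1} B_nt^n=t+2t^2+6t^3+22t^4+\cdots$ counts Baxter permutations. Set
\[
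g_d(y)=\binom{d-1}2y-d(d-2)\frac y{1+y},\qquad \Phi_d(t)=\binom d2t+g_d(B(t)).
\]

\begin{thm}\label{thm:gf}
For every $d\ge2$, we have $F_d(\Phi_d(t))=B(t)$. Equivalently, the compositional inverses satisfy $F_d^{\langle-1\rangle}=\binom d2B^{\langle-1\rangle}+g_d$.
\end{thm}
\begin{proof}
Let $\Sigma(y)=2y^5+12y^7+\cdots$ count the simple Baxter permutations of size at least $3$. If $U$ counts the floorplans that are not $j$-linear, then $F_d=U/(1-U)$. So the $j$-linear floorplans are counted by $F_d^2/(1+F_d)$. Theorem~\ref{thm:tree} gives
\begin{equation}\label{eq:F}
F_d=x+d\,\frac{F_d^2}{1+F_d}+\binom d2\Sigma(F_d).
\end{equation}
That is, $F_d^{\langle-1\rangle}(y)=y-dy^2/(1+y)-\binom d2\Sigma(y)$. Use the case $d=2$ to eliminate $\Sigma$.
\end{proof}

\begin{example}
For $d=3$ the formula gives $1,3,15,93,651,4917,39111,\dots$, and for $d=4$ it gives $1,4,28,244,2392,25204,278788,\dots$. These are the values computed in~\cite{BMT}.
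\end{example}

\subsection{Asymptotic behaviour}

We need two known facts. The first is the estimate $B_n\sim K8^nn^{-4}$, where $K=32/(\pi\sqrt3)$~\cite{CGHK}. The second is Ollerton's recurrence (see~\cite{BGRR,OEIS}):
\begin{equation}\label{eq:rec}
(n+2)(n+3)B_n=(7n^2+7n-2)B_{n-1}+8(n-1)(n-2)B_{n-2}\qquad(n\ge2).
\end{equation}

\begin{lem}\label{lem:B}
We have
\[
\beta:=B(1/8)=\frac{36\sqrt3}\pi-\frac{59}3=0.1811735\ldots,\qquad \beta':=B'(1/8)=\frac{16}3-16\beta.
\]
Near $1/8$, we have $B(t)=h_0(t)+h_1(t)(1-8t)^3\log(1-8t)$, with $h_0,h_1$ analytic and $h_1(1/8)=K/6$.
\end{lem}
\begin{proof}
Put $b_n=8^{-n}B_n$. For a polynomial $w$ of degree at most $2$, let
\[
w^*(m)=8(m+2)(m+3)w(m)-(7m^2+21m+12)w(m+1)-m(m+1)w(m+2).
\]
Multiply~\eqref{eq:rec} by $8^{1-n}w(n)$, sum over $2\le n\le N$, and let $N\to\infty$. This gives
\[
\sum_{m\ge1}w^*(m)b_m=12w(1)-9\lim_{N\to\infty}N^2w(N)b_N.
\]
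For $w=27m^2+63m+28$ we have $w^*=-72$, so $-72\beta=1416-243K$. For $w=1$ we have $w^*=18m+36$, so $\frac94\beta'+36\beta=12$. The two values follow.

The recurrence also gives
\[
t^2(1+t)(1-8t)B''+2t(3-14t-8t^2)B'+6(1-2t)B=12t.
\]
This equation has the particular solution $-1+(t-1)/(3t^2)$. The point $1/8$ is a regular singular point with exponents $0$ and $3$, which gives the local form of $B$. There is no other singularity on $|t|=1/8$, and $[z^n](1-z)^3\log(1-z)\sim6n^{-4}$. Comparing with the estimate for $B_n$ determines $h_1(1/8)$.
\end{proof}

The value of $\beta$ can also be read from the hypergeometric form of $B$ recorded in~\cite{OEIS}. Define
\[
\rho_3=\Phi_3(1/8)=\beta-\frac{21}8+\frac3{1+\beta},\qquad
\delta=\Phi_3'(1/8)=0.1995\ldots,\qquad
\alpha=\frac\delta{8\rho_3}=0.2598\ldots
\]

\begin{thm}\label{thm:asym}
\begin{enumerate}
\item For $d=3$,
\[
f_{3,n}\sim\frac{3K}{\delta\alpha^3}\,\rho_3^{-n}\,n^{-4},
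\]
and the growth constant $1/\rho_3=10.4144\ldots$ is transcendental.
\item For $d\ge4$, the derivative $\Phi_d'$ has a unique zero $\tau$ in $(0,1/8)$. With $\rho_d=\Phi_d(\tau)$,
\[
f_{d,n}\sim B'(\tau)\sqrt{\frac{\rho_d}{2\pi|\Phi_d''(\tau)|}}\;\rho_d^{-n}\,n^{-3/2}.
\]
\item For every $d\ge3$, the series $F_d$ is differentially algebraic but not D-finite.
\end{enumerate}
\end{thm}
\begin{proof}
Let $T=\Phi_d^{\langle-1\rangle}$, so that $F_d=B(T)$. Then $T=x+\Theta(T)$, where by~\eqref{eq:F}
\[
\Theta(t)=t-\Phi_d(t)=(d-2)\frac{B(t)^2}{1+B(t)}+\left(\binom d2-1\right)\Sigma(B(t)).
\]
The series $B^2/(1+B)$ and $\Sigma(B)$ count subfamilies of $2$-floorplans. So $\Theta$ has non-negative coefficients, $\Theta$ and $\Theta'$ converge at $1/8$, and $\Theta'(1/8)$ increases with $d$. Also $T=x+(d-2)x^2+\cdots$ has non-negative coefficients and is aperiodic. Lemma~\ref{lem:B} gives
\[
\Phi_3'(1/8)=3+\beta'\left(1-\frac3{(1+\beta)^2}\right)>0.19,\qquad
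\Phi_4'(1/8)=6+\beta'\left(3-\frac8{(1+\beta)^2}\right)<-0.65.
\]
Hence $\Theta'(1/8)<1$ for $d=3$, and $\Theta'(1/8)>1$ for all $d\ge4$.

\medskip\noindent\textbf{Proof of the first item.}
We have $\Phi_3'\ge\delta$ on $[0,1/8]$, so the inverse of $\Phi_3$ is analytic along $[0,\rho_3)$. By Pringsheim's theorem, $T$ converges on $|x|\le\rho_3$, with $T(\rho_3)=1/8$. At any other point $x$ of this disc we have $|T(x)|<1/8$ and $|\Theta'(T(x))|<1$. So $T$ and $F_3$ are analytic there.

In a neighbourhood of $1/8$ slit along $[1/8,\infty)$, Lemma~\ref{lem:B} gives $\Phi_3(t)=\rho_3+\delta(t-1/8)+O(|t-1/8|^2)$. Let $x$ be close to $\rho_3$ with $|\arg(x-\rho_3)|>\pi/4$. The disc with centre $1/8+(x-\rho_3)/\delta$ and radius $|x-\rho_3|/(2\delta)$ avoids the slit. By Rouch\'e's theorem it contains exactly one solution of $\Phi_3(t)=x$. This continues $T$ and $F_3$ to a $\Delta$-domain.

Put $z=1-x/\rho_3$, so that $1-8T=z/\alpha+O(z^2)$. Inverting the expansion given by Lemma~\ref{lem:B} shows that each of $T$ and $F_3$ is a cubic polynomial in $z$, plus a multiple of $z^3\log z$, plus $O(|z|^{7/2})$. Call the two multipliers $\lambda$ and $\mu$ respectively. The relations $x=3T+g_3(F_3)$ and $F_3=B(T)$ give
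\[
0=3\lambda+g_3'(\beta)\mu,\qquad \mu=\beta'\lambda+\frac K{6\alpha^3}.
\]
Since $\delta=3+\beta'g_3'(\beta)$, we find $\mu=K/(2\delta\alpha^3)$. The transfer theorem~\cite[Theorem~VI.3]{FS} gives $f_{3,n}\sim6\mu\rho_3^{-n}n^{-4}$. Finally, $\rho_3$ is a non-constant rational function over $\mathbb Q$ of the transcendental number $\beta$, so it is transcendental.

\medskip\noindent\textbf{Proof of the second item.}
The increasing function $\Theta'$ takes the value $1$ at a unique $\tau\in(0,1/8)$. The smooth implicit-function theorem~\cite[Theorem~VII.3]{FS} applies to $T=x+\Theta(T)$. In a $\Delta$-domain at $\rho_d$, it gives
\[
T=\tau-\sqrt{2\rho_d/\Theta''(\tau)}\,\sqrt{1-x/\rho_d}+O(1-x/\rho_d).
\]
As $B$ is analytic on $|t|\le\tau$, we may compose with $B$ and apply the transfer theorem.

\medskip\noindent\textbf{Proof of the third item.}
Differentially algebraic series are closed under rational operations, composition and inversion. So $F_d$ is one of them.

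Suppose that $F_d$ satisfies a linear differential equation. As its coefficients are rational, we may take the equation over $\mathbb Q[x]$. Substituting $x=\Phi_d(t)$ turns the equation into an identity between meromorphic functions on $|t|<1/8$. We have seen that $\Phi_d'(1/8)\ne0$, so $\Phi_d$ is monotone on some interval $(t_0,1/8)$. Using its inverse on this interval, $y=B\circ\Phi_d^{-1}$ solves the same equation on an interval with endpoint
\[
x_*=\Phi_d(1/8)=\tfrac18\tbinom d2+g_d(\beta).
\]
The number $x_*$ is transcendental, so it is an ordinary point of the equation. Hence $y$ extends analytically to $x_*$. So does $t(x)=(x-g_d(y(x)))/\binom d2$, and $t'(x_*)=1/\Phi_d'(1/8)\ne0$. Therefore $B=y\circ t^{-1}$ extends analytically to $1/8$, contradicting Pringsheim's theorem.
\end{proof}

\subsection{The largest planar piece}

Fix a plane $\{i,j\}$, and call an inner node of the decomposition tree \emph{flat} if its colours lie in $\{i,j\}$. A \emph{piece} consists of a flat node and all the descendants that can be reached from it through flat nodes. It describes a planar floorplan drawn in a sub-box of $\cP$. The \emph{size} of the piece is the number of blocks of this planar floorplan, which we call its \emph{cells}. Let $M(\cP)$ be the largest size of a piece, over all planes.

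\begin{thm}\label{thm:core}
Let $\cP_n$ be a uniform random $d$-floorplan with $n$ blocks. If $d=3$, then $M(\cP_n)/n\to\alpha$ in probability. If $d\ge4$, then $M(\cP_n)\le C_d\log n$ with probability tending to $1$, for some constant $C_d$.
\end{thm}
\begin{proof}
Every floorplan is, in a unique way, a substitution of floorplans whose roots are not flat into a floorplan of plane $\{i,j\}$. Since $F_d=B(T)$, the floorplans whose roots are not flat are counted by $T$.

Call a piece a \emph{core} if its top node has no flat parent. Every piece lies in a core. Let $H$ count the floorplans with a marked leaf, of weight $1$, that has no flat parent. Decomposing an arbitrary marked floorplan at the core just above its marked leaf, if there is one, gives $F_d'=H\,B'(T)$. So $H=T'$. The expected number of cores of size $k\ge2$ is therefore
\[
e_k=\binom d2\frac{B_k\,[x^n]T^kT'}{f_{d,n}}=\binom d2\frac{B_k}{f_{d,n}}\,\frac{n+1}{k+1}\,[x^{n+1}]T^{k+1}.
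\]
If $d\ge4$, then $[x^{n+1}]T^{k+1}\le\tau^{k+1}\rho_d^{-n-1}$. So $e_k=O(n^{5/2}(8\tau)^k)$ with $8\tau<1$, and the claim follows.

Now let $d=3$. Take independent random variables $\xi_r$ with generating function $8T(\rho_3u)$. Their mean is $1/\alpha$. Let $p_k=\mathbb P(\xi_1+\dots+\xi_{k+1}=n+1)$, and fix $0<\eta<\alpha$. By Theorem~\ref{thm:asym}, uniformly for $k\ge\eta n$,
\[
e_k=(1+o(1))\,(\alpha n/k)^5\,p_k/\alpha.
\]
The renewal theorem gives $\sum_kp_k\to\alpha$. By the law of large numbers, all but $o(1)$ of this sum comes from $k=(\alpha+o(1))n$. Let $X$ count the cores of size at least $\eta n$. Then $\mathbb EX\to1$, and with probability tending to $1$ all these cores have size $(\alpha+o(1))n$. Each node lies in at most two cores, so $X$ is bounded. It remains to prove that $\mathbb P(X\ge2)\to0$.

Floorplans with a marked linear node having $m$ children are bounded coefficientwise by $3F_3'\,(F_3/(1+F_3))^m$. Evaluating at $\rho_3$ shows that, with probability tending to $1$, no linear node has more than $\log^2n$ children. Assume this. Two distinct cores share at most one node. A shared node is linear, and is the top node of one of the two cores. Removing it from that core leaves at most $\log^2n$ pieces. So if $X\ge2$, there are two node-disjoint pieces of size at least $m_0=\eta n/\log^2n$.

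Of two node-disjoint pieces, either one lies in a cell of the other, or their subtrees are disjoint. Let their sizes be $k$ and $l$, with $k$ for the outer piece in the first case. Contract the subtrees to marked leaves. This shows that the marked floorplans are bounded coefficientwise by
\[
9B_kB_l\left(kT^{k+l-1}F_3'^{\,2}+T^{k+l}F_3''\right).
\]
Both $F_3'(\rho_3)$ and $F_3''(\rho_3)$ are finite. Evaluating at $\rho_3$ and summing over $k,l\ge m_0$, we find $O(\rho_3^{-n}m_0^{-5})$ marked floorplans of size $n$. This is $o(f_{3,n})$.
\end{proof}

\section{Bijection between border orders and \texorpdfstring{$D$}{D}-permutations}

A \emph{domino border} is a border with a single block on each side. The union of these two blocks is a box. A \emph{rotation} replaces the domino border by a cut of this box along another axis. By Lemma~\ref{lem:subst}, a rotation does not change $\partial\cP$.

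Two floorplans are \emph{border-equivalent} if their structures $\partial$ are isomorphic. Let $a_{d,n}$ be the number of border-equivalence classes of $d$-floorplans with $n$ borders.

\begin{thm}\label{thm:border}
Let $d\ge2$.
\begin{enumerate}
\item The structures $\partial\cP$ are exactly the anti-Baxter $d$-orders.
\item Two $d$-floorplans are border-equivalent if and only if they are related, up to equivalence, by a sequence of rotations.
\item We have $\displaystyle\sum_{n\ge0}a_{d,n}t^{n+1}=F_d\big(t-(d-1)t^2\big)$.
\end{enumerate}
\end{thm}

The case $d=2$ is that of~\cite{ABBMP}. Combining the first item with Lemma~\ref{lem:perm} gives the counterpart for borders of the main theorem of~\cite{BMT}.

\begin{cor}
The border-equivalence classes of $2^{D-1}$-floorplans with $n$ borders are in bijection with the $D$-permutations of size $n$ avoiding $\Sym(2143|_{2,2})$ and $\Sym((312,213))$.
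\end{cor}

\begin{example}
For $d=3$ and $n\ge1$, the numbers $a_{3,n}$ are $1,3,15,87,519,3171,\dots$.
\end{example}

\section{Proof of the bijection}

Anti-Baxter permutations are not closed under substitution: $2143$ is built from two copies of $21$. So the proof of Theorem~\ref{thm:tree} does not carry over. We proceed as follows.
\begin{itemize}
\item We realise each pair of coordinates of $\partial\cP$ by a $2$-floorplan, which gives pattern avoidance.
\item To realise an anti-Baxter order, we use copies of $2413$ to reserve blocks in a $2$-floorplan.
\item We recover $\cP$ from $\partial\cP$ up to rotations, and we count normal forms.
\end{itemize}

\subsection{The forbidden patterns}

In this subsection, $L$ and $L'$ denote the total orders $<^{(+,+)}$ and $<^{(+,-)}$ of a $2$-order.

\begin{lem}\label{lem:nec}
For every $d$-floorplan $\cP$, the order $\partial\cP$ is anti-Baxter.
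\end{lem}
\begin{proof}
Fix sign vectors $\eps,\eps'$. We construct a $2$-floorplan $\cP^\flat$ such that $(\widehat{\cP^\flat},L,L')$ is isomorphic to $(\widehat\cP,<^\eps,<^{\eps'})$, with blocks sent to blocks. The lemma then follows from Theorem~\ref{thm:planar}.

First let $\cS$ be planar, of plane $\{i,j\}$. If $\eps_i\eps'_i\ne\eps_j\eps'_j$, take for $\cS^\flat$ the appropriate symmetric image of the underlying $2$-floorplan. Otherwise the two total orders on $\widehat\cS$ are equal or opposite. By Lemma~\ref{lem:alt}, we can then take a row or a column of parallel strips. In general, set $\cS[\cP_1,\dots,\cP_k]^\flat=\cS^\flat[\cP_1^\flat,\dots,\cP_k^\flat]$, and use Theorem~\ref{thm:structure} and Lemma~\ref{lem:subst}.
\end{proof}

\begin{lem}\label{lem:suff}
Every anti-Baxter $d$-order $Y$ is of the form $\partial\cP$.
\end{lem}
\begin{proof}
We use induction on $|Y|$, the case $|Y|\le1$ being clear. Write $Y=\sigma[Y_1,\dots,Y_k]$ as in Lemma~\ref{lem:gallai}, and say that the two colours are $1$ and $2$. Each $Y_r$ is an interval in every coordinate, so it is anti-Baxter. By induction, $Y_r=\partial\cP_r$.

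Let $\sigma'$ be the $2$-order obtained from $\sigma$ by substituting a copy of $2413$ for each element $r$ with $|Y_r|\ge2$. We call these copies \emph{gadgets}. Since $2413$ is simple, no element of a gadget is below the three others, or above the three others, in one order $<_j$.

\medskip\noindent\textbf{Step 1: $\sigma'$ is anti-Baxter.}
Suppose not. Exchanging the two colours if necessary, $\sigma'$ contains $2143|_{2,2}$. So there are four elements that appear in the order $a,b,c,e$ in $L$ and in the order $b,a,e,c$ in $L'$. Moreover $b,c$ are consecutive in $L$, and $a,e$ are consecutive in $L'$.

A gadget is an interval of both orders. If one contained an element of $\{a,b\}$ and an element of $\{c,e\}$, it would contain all four, which is impossible. Denoting images in $\sigma$ by bars, we thus have $\{\bar a,\bar b\}\cap\{\bar c,\bar e\}=\emptyset$. The elements $\bar b,\bar c$ are consecutive in $L$, and $\bar a,\bar e$ are consecutive in $L'$.

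Reverse some of the coordinates $<^s$ of $Y$ so that all of them extend $<_1$. This preserves the anti-Baxter property. As the directions are distinct, colour $1$ is the only colour on whose orientation all coordinates agree. Say that $s$ has \emph{type} $+$ or $-$ according to the sign that $<^s$ gives to colour $2$. Both types occur, and they induce $L$ and $L'$ respectively on $\sigma$.

Call $(s,t)$ \emph{admissible} if $s$ has type $+$ and $t$ has type $-$. If $\bar a=\bar b$ and $\bar c=\bar e$, these two elements are consecutive in both $L$ and $L'$, and we call every pair admissible. For an admissible pair, let
\begin{align*}
b_s&=\text{the last element of }Y_{\bar b}\text{ in }<^s,& c_s&=\text{the first element of }Y_{\bar c}\text{ in }<^s,\\
a_t&=\text{the last element of }Y_{\bar a}\text{ in }<^t,& e_t&=\text{the first element of }Y_{\bar e}\text{ in }<^t.
\end{align*}
If $a_t\ne b_s$ and $c_s\ne e_t$, these four elements form an occurrence of $2143|_{2,2}$ in $(<^s,<^t)$. We show that such a pair exists, which is a contradiction.

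The condition $a_t\ne b_s$ is automatic unless $\bar a=\bar b$. In that case $|Y_{\bar a}|\ge2$, and the last element of $Y_{\bar a}$ in $<^s$ is a non-constant function of $s$. Otherwise this element would be above all the others in $<_1$, whereas $Y_{\bar a}$ is connected by colours other than $1$ and $2$. Likewise, if $\bar c=\bar e$, the first element of $Y_{\bar c}$ is a non-constant function of $s$.

Now, for any two non-constant functions on a set, there are two points at which both functions differ. Indeed, take $s,t$ separated by the first function. If the second does not separate them, take $r$ where the second has another value, and pair $r$ with $s$ or with $t$. If exactly one of the coincidences $\bar a=\bar b$ and $\bar c=\bar e$ holds, apply this to the type and to the corresponding function. If both hold, apply it to the last and first elements. If neither holds, any admissible pair will do.

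\medskip\noindent\textbf{Step 2: the gadgets occupy blocks.}
By Theorem~\ref{thm:planar}, $\sigma'=\partial\cS'$ for a $2$-floorplan $\cS'$. Let $G$ be a gadget. Suppose that $g\in G$ is the upper $j$-wall of a border $y\notin G$. Then $g$ is the least element of $\{z:y<_jz\}$ in the order $<_j$. This set contains the module $G$, which is impossible. The same argument applies to lower walls.

So the borders outside $G$ form a closed set. By Lemma~\ref{lem:closed}, they define a $2$-floorplan $\cS_G$ into which $\cS'$ is a substitution. All of $G$ lies in one block $R_G$ of $\cS_G$. Otherwise, by Lemmas~\ref{lem:subst} and~\ref{lem:alt}, a border of $\cS_G$ would lie between two elements of the interval $G$ in the order $L$.

No element $g'$ of another gadget $G'$ is a wall of $R_G$. If $g'$ were, say, its upper $j$-wall, then $g'$ would be the least border above $G$ in $<_j$. But the whole module $G'$ would be above $G$, which is again impossible.

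Erase all the gadgets. The remaining borders form a closed set, so they define a $2$-floorplan $\cS$. By the last paragraph, the rectangles $R_G$ are distinct blocks of $\cS$. Extrude $\cS$ to dimension $d$, and substitute $\cP_r$ into the block that contained the gadget of $r$. By Lemma~\ref{lem:subst}, the resulting floorplan has border order $\sigma[Y_1,\dots,Y_k]=Y$.
\end{proof}

Lemmas~\ref{lem:nec} and~\ref{lem:suff} prove the first item of Theorem~\ref{thm:border}.

\subsection{Recovering a floorplan from its borders}

\begin{lem}\label{lem:succ}
Let $b$ be a border of axis $i$. Its successor in $(\widehat\cP,<^+)$ is a block $A$ whose lower $i$-wall is $b$, and $\min I_l(A)=\min I_l(b)$ for all $l\ne i$. The symmetric statement holds for its predecessor.
\end{lem}
\begin{proof}
The successor is a block by Lemma~\ref{lem:alt}. Consecutive elements are joined by an arrow, so $b\to_iA$. Suppose that $\min I_l(A)>\min I_l(b)$. The facets of the blocks above $b$ tile $b$, so one of these blocks, say $A'$, has $\max I_l(A')=\min I_l(A)$. Then $b<_iA'<_lA$, a contradiction.
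\end{proof}

An element $b$ of a $d$-order is \emph{$i$-rigid} if there is a sign $\theta$ with the following property: for every $\eps$ with $\eps_i=\theta$, the element $b$ has a successor in $<^\eps$, and forms with it a pair of colour $i$. An element is $i$-rigid for at most one $i$, since the signs of two different axes can be chosen independently.

\begin{lem}\label{lem:rigid}
A border of axis $i$ that is not a domino border is $i$-rigid in $\partial\cP$.
\end{lem}
\begin{proof}
By symmetry, assume that at least two blocks lie on the upper side of the border $b$. We take $\theta=+$. After reflecting the other axes, it suffices to consider $<^+$. Let $A$ be the successor of $b$ in $\widehat\cP$. It is not the last element, since another block above $b$ comes later. So $A$ is followed by a border $b'$, of some axis $l$, and we must show that $b<_ib'$. By Lemma~\ref{lem:succ}, $b'$ is the upper $l$-wall of $A$.

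If $l=i$, then $b\to_iA\to_ib'$. If $l\ne i$ and $\min I_i(b')=p(b)$, then $b\to_ib'$. In the remaining case $p(b)\in\inter I_i(b')$, and the tatami condition forces
\[
\max I_l(b)=p(b')=\max I_l(A).
\]
So $b'$ is a wall of $b$. For $m\ne i,l$, equation~\eqref{eq:wall} and Lemma~\ref{lem:succ} give $\max I_m(b)\le\max I_m(b')=\max I_m(A)$. The lower ends of $A$ and $b$ also agree, by Lemma~\ref{lem:succ}. Hence a facet of $A$ covers $b$, contrary to our assumption.
\end{proof}

\begin{proof}[Proof of the second item of Theorem~\ref{thm:border}]
Rotations preserve $Y=\partial\cP$, so only one direction needs proof. Assign to $b\in Y$ the \emph{target} $i$ if $b$ is $i$-rigid, and the target $1$ if it is not rigid for any axis. Targets depend only on $Y$. By Lemma~\ref{lem:rigid}, a border whose axis differs from its target is a domino border. Rotating it to its target changes neither $Y$ nor the other axes. So we can bring every border to its target.

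It remains to see that $Y$ and the axes of the borders determine $\widehat\cP$. If $b$ does not have axis $j$, its upper $j$-wall is the least element of $\{z\in Y:b<_jz\}$, and there is no such wall if this set is empty. Lower walls are found in the same way.

By Lemma~\ref{lem:alt}, the blocks correspond to the gaps of $(Y,<^+)$, including the two ends. By Lemma~\ref{lem:succ}, the lower walls of a block are the preceding border and the lower walls of that border. The first block has no lower wall. Upper walls are found symmetrically. Thus all the arrows of $\widehat\cP$ are determined.
\end{proof}

\subsection{Counting the classes}

\begin{proof}[Proof of the third item of Theorem~\ref{thm:border}]
The two blocks along a domino border form a module of $\Bl(\cP)$. Conversely, let $\{A,A'\}$ be a module with $A<_jA'$. No block lies between them in $<_j$, so the upper $j$-wall $b$ of $A$ is the lower $j$-wall of $A'$. Another block $A''$ on the lower side of $b$ would satisfy $A''<_jA'$, hence $A''<_jA$. This is impossible, since $\max I_j(A'')=\max I_j(A)$. The same holds on the upper side, so $b$ is a domino border. A rotation is therefore a change of colour of a two-element module of $\Bl(\cP)$.

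Call a linear node a \emph{cherry} if it has exactly two children and both are leaves. A two-element module is either a cherry, or a pair of consecutive leaf children of a linear node with at least three children. Call a tree \emph{normal} if every cherry has colour $1$ and no cherry has a linear parent.

Given any tree, merge each cherry that has a linear parent into this parent, and give colour $1$ to the other cherries. This produces a normal tree by a sequence of rotations. The result is unchanged if we first rotate a module of either of the two kinds. By the second item, each border-equivalence class thus contains exactly one normal tree.

Let $A(t)$ count normal trees by leaves. Let $U$ count those that are neither a cherry nor $j$-linear. The $j$-linear normal trees other than the cherry are counted by $U^2/(1-U)-t^2$. Adding $U$ and the cherry gives $A=U/(1-U)$, so this last series equals $A^2/(1+A)-t^2$. The children of a prime node are arbitrary normal trees. Hence
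\[
A=t+t^2+d\left(\frac{A^2}{1+A}-t^2\right)+\binom d2\Sigma(A).
\]
This is~\eqref{eq:F} with $x=t-(d-1)t^2$, and that equation has a unique solution without constant term.
\end{proof}

\section*{Concluding remarks}

Two natural extensions are not achieved here. First, Theorem~\ref{thm:structure} finds a planar partition even when borders may cross. The other borders can then pass through several of its blocks, so the substitution argument fails, and we have no enumeration in that setting. Second, the full class of Baxter $D$-permutations of~\cite{BM} allows triples with three directions, and so lies outside the scope of Lemma~\ref{lem:gallai}. We give neither a geometric model nor a count for it.

It would also be interesting to determine the scaling limits of the associated random $D$-permutations. Theorem~\ref{thm:core} suggests a Baxter-like limit in a random plane for $d=3$, and a tree-like limit for $d\ge4$.

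\end{document}
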